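\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ET}{E^{(T)}}

\title{A short proof of the sharp energy gap for\\
Ginzburg--Landau minimizers in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandier and Shafrir showed that a nonconstant local minimizer
$u:\R^3\to\R^2$ of the Ginzburg--Landau energy satisfies
$\liminf_{R\to\infty}E(u;B_R)/(R\ln R)\ge2\pi$. We give a short, elementary
proof of this theorem and of their sharp $\eta$-ellipticity theorem. The
Pohozaev identity reduces both to a rough extension estimate on spheres that
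carry a bounded number of bad discs. The same argument gives the more precise
bound $E(u;B_R)\ge 2\pi R\ln R-CR$.
\end{abstract}

\section{Introduction and main results}

The Ginzburg--Landau equation
\begin{equation}\label{eq:GL}
 -\Delta u=(1-|u|^2)u
\end{equation}
is the Euler--Lagrange equation of $E=E_1$, where
\[
 E_\ve(u;\Omega)=\int_\Omega\frac12|\nabla u|^2+\frac1{\ve^2}W(u),
 \qquad W(u)=\frac14(1-|u|^2)^2 .
\]
An entire solution is a \emph{local minimizer} if in every ball it minimizes
$E$ among maps with the same trace. For maps $\R^2\to\R^2$, Sandier~\cite{s}
and Mironescu~\cite{m} showed that the radial vortex $u_*$ of degree one is,
up to symmetries, the only nonconstant local minimizer. Millot and
Pisante~\cite{mp} obtained the analogous result for maps $\R^3\to\R^3$ of
linear energy growth.

This note concerns maps $\R^3\to\R^2$. The basic example is the straight
filament $u_*(x_1,x_2)$, whose energy in $B_R$ is $2\pi R\ln R+O(R)$. Sandier
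and Shafrir proved that no nonconstant local minimizer has less energy to
leading order.

\begin{theorem}[\cite{ss}]\label{th:lm}
Every local minimizer $u:\R^3\to\R^2$ with
$\displaystyle\liminf_{R\to\infty}\frac{E(u;B_R)}{R\ln R}<2\pi$ is constant.
\end{theorem}

They deduced this from an $\eta$-ellipticity theorem with the optimal constant.

\begin{theorem}[\cite{ss}]\label{th:eta}
Let $0<\gamma<2\pi$ and $\lambda>0$. If $\ve\le\ve_1(\gamma,\lambda)$, then
every minimizer $u_\ve$ of $E_\ve$ in $B_1\subset\R^3$ with
$E_\ve(u_\ve;B_1)\le\gamma|\ln\ve|$ satisfies
$\big||u_\ve(0)|-1\big|\le\lambda$.
\end{theorem}

With a small unspecified $\gamma$, results of this kind are due to
Rivi\`ere~\cite{r}, Lin--Rivi\`ere~\cite{lr1,lr2} and
Bethuel--Brezis--Orlandi~\cite{bbo}. Pigati and
Stern~\cite[Corollaries 1.7 and 1.9]{ps} later obtained the optimal constant
for all solutions in all dimensions. Their proof is much longer: it analyzes
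the density of the limiting varifold, and takes the non-sharp theorem as input.

We obtain Theorems \ref{th:lm} and \ref{th:eta} from the following estimate.
The filament shows that its error term has the right order in $R$. To our
knowledge this refinement is new.

\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property. If $u$ is a
minimizer of $E$ in $B_R\subset\R^3$, $R\ge2$, and
$\big||u(0)|-1\big|\ge\lambda$ for some $\lambda\in(0,1]$, then
\[
 E(u;B_R)\ge 2\pi R\ln R-CR\ln(2/\lambda).
\]
\end{theorem}

Minimality is used through one comparison map, provided by the next
proposition (the notation is explained in Section~\ref{sec:prelim}).

\begin{proposition}\label{prop}
For every $K\ge1$ there is $C_0>0$ such that the following holds. Let
$g:S_r\to\C$ be smooth with $|\nabla_Tg|\le K$, and suppose that
\[
 P:=\int_{S_r}W(g)\le2\pi,\qquad T:=\ET(g;S_r)\le2\pi\ln r-C_0 .
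\]
Then $g$ is the trace of a map $U\in H^1(B_r;\C)$ with
\begin{equation}\label{eq:prop}
 E(U;B_r)\le r\Big(\frac78\,T+C_0P\Big).
\end{equation}
\end{proposition}

The plan for building $U$ is that of \cite{ss}: enclose the bad set of $g$ in
discs of degree zero, remove these discs across a thin shell, and extend the
phase. The simplification comes from asking much less of $U$. In \cite{ss}
there is no bound on $P$ beyond $P\le T$, and the error allowed is
$O(r^\alpha\ln r)$ with $\alpha<1$. That proof uses the vortex-ball
construction of \cite{book}, the asymptotic theory of \cite{bbh1} for an
auxiliary minimization problem in each disc, and a continuation argument that
carries the error down through the scales.

Here we observe that $P$ is dominated by $rH'(r)$ for a suitable monotone
quantity $H$. Spheres with $P>2\pi$ therefore need no treatment, because there
$H$ already grows at the desired rate. On the other spheres there are
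boundedly many bad discs, and we may waste energy of order $r$ on each, because
the Pohozaev identity absorbs the term $C_0rP$. The outcome is the inequality
$rH'\ge\min\{2\pi,H/M\}$, valid whenever $H\le2\pi\ln r-M$, and it has no
error term. None of the three tools above is needed, and we use only textbook
facts.

Several of the devices are classical. Selecting radii with small potential
energy by a Pohozaev identity, and counting bad discs with that energy, goes
back to \cite{bbh,struwe,r}. Growing and merging finitely many discs is in the
spirit of \cite{bbh,struwe}, and filling cells by homogeneous extension is
familiar from \cite{luck}. Inequality \eqref{eq:prop} plays the role of the
epiperimetric inequalities of Reifenberg~\cite{reif} and Weiss~\cite{weiss}.

\section{Notation and preliminary results}\label{sec:prelim}

We identify $\R^2$ with $\C$. The ball $B_r\subset\R^3$ is centered at the
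origin, $S_r=\partial B_r$, and $\nabla_T$ is the gradient on $S_r$. The open
geodesic disc in $S_r$ with center $p$ and radius $s$ is $D_s(p)$. If $\Sigma$
is a region or a circle in $S_r$, we put
\[
 \ET(g;\Sigma)=\int_\Sigma\frac12|\nabla_Tg|^2+W(g).
\]
Note that $W(z)\ge\frac14(|z|-1)^2$, and that $W(z)$ decreases as $|z|$ moves
towards $1$.

A minimizer is a weak solution of \eqref{eq:GL} in $H^1\subset L^6$, and so it
is smooth in the interior. The following bound is well known (see \cite{bbo}).
We include the proof, which uses a Keller--Osserman barrier.

\begin{lemma}\label{lem:grad}
There is a universal $K\ge1$ such that every solution of \eqref{eq:GL} in
$B_R$ satisfies $|\nabla u|\le K$ in $B_{R-1}$.
\end{lemma}

\begin{proof}
Let $|a|<R-1$. In $B_1(a)$ the functions $w=|u|^2$ and
$b=13(1-|x-a|^2)^{-2}$ satisfy
\[
 \Delta w\ge2w(w-1),\qquad \Delta b\le312(1-|x-a|^2)^{-4}\le2b(b-1).
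\]
Thus $w-b$ has no positive interior maximum. It tends to $-\infty$ at the
boundary, so $w\le b$. Hence $u$ and $\Delta u$ are universally bounded in
$B_{1/2}(a)$, and the interior gradient estimate for the Laplacian applies.
\end{proof}

Next comes a variant of the monotonicity formula. We count the potential
twice, so that the derivative controls its integrals over both $B_r$ and $S_r$.

\begin{lemma}\label{lem:mono}
Let $u$ solve \eqref{eq:GL} in $B_R$, and for $0<r<R$ set
\[
 H(r)=\frac1r\int_{B_r}\frac12|\nabla u|^2+2W(u),\qquad
 T=\ET(u;S_r),\qquad P=\int_{S_r}W(u).
\]
Then
\begin{equation}\label{eq:mono}
 0\le P\le rH',\qquad H\le T\le H+rH',\qquad T\le\frac{E(u;B_r)}r+2rH'.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\frac12\int_{S_r}|\partial_ru|^2$ and $Q=\frac1r\int_{B_r}W(u)$.
Multiplying \eqref{eq:GL} by $x\cdot\nabla u$ and integrating gives the
Pohozaev identity $\int_{B_r}\frac12|\nabla u|^2+3W(u)=r(T-X)$, that is,
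\[
 T=H+Q+X=\frac{E(u;B_r)}r+2Q+X .
\]
Since $(rH)'=T+X+P$, we get $rH'=P+Q+2X$. These identities imply
\eqref{eq:mono}.
\end{proof}

\section{Proof of Proposition \ref{prop}}

We first treat boundary data that have a phase and modulus close to $1$.

\begin{lemma}\label{lem:phase}
Let $r\ge2$ and $v=\rho e^{i\varphi}$, where $\rho,\varphi:S_r\to\R$ are
Lipschitz and $|\rho-1|\le\frac1{10}$. Then $v$ has a Lipschitz extension $V$
with $E(V;B_r)\le\frac34r\ET(v;S_r)$.
\end{lemma}

\begin{proof}
Multiplying $v$ by a constant of modulus one, we may assume
$\int_{S_r}\varphi=0$. Put
\[
 V(tx)=\big(1+t(\rho(x)-1)\big)e^{it\varphi(x)},\qquad x\in S_r,\ 0\le t\le1 .
\]
Then $|V|\le\frac{11}{10}$ and $W(V(tx))\le W(\rho(x))$. Integrating in $t$
gives
\[
 E(V;B_r)\le\frac r3\int_{S_r}\frac12|\nabla_T\rho|^2
 +\frac{(\rho-1)^2}{2r^2}+W(\rho)
 +\frac12\Big(\frac{11}{10}\Big)^2
 \Big(|\nabla_T\varphi|^2+\frac{\varphi^2}{r^2}\Big).
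\]
We have $(\rho-1)^2/(2r^2)\le W(\rho)$ and $\rho\ge\frac9{10}$. Also
$\int_{S_r}\varphi^2/r^2\le\frac12\int_{S_r}|\nabla_T\varphi|^2$, because the
first nonzero eigenvalue of $S_r$ is $2/r^2$. Therefore
\[
 E(V;B_r)\le\frac{2r}3\int_{S_r}\Big(\frac12|\nabla_T\rho|^2+W(\rho)\Big)
 +\frac r2\Big(\frac{11}9\Big)^2\int_{S_r}\frac12\rho^2|\nabla_T\varphi|^2 ,
\]
and $\frac12(\frac{11}9)^2<\frac34$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\delta\in(0,\frac12]$ be an absolute constant, to be fixed in Step 3. We
take $C_0$ large in terms of $\delta$ and $K$. Since $T\ge0$, we have
$r\ge e^{C_0/2\pi}$, so we may assume $\delta r\ge2$.

\medskip\noindent\underline{Step 1:} Covering the bad set.

Let $Z=\{x\in S_r:\big||g(x)|-1\big|\ge\frac1{10}\}$. Choose a maximal set
$A\subset Z$ of points at mutual geodesic distance at least $1$, and let
$N=\#A$. The discs $D_1(p)$, $p\in A$, cover $Z$. The discs $D_{1/(20K)}(p)$
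are disjoint, and $W(g)\ge\frac1{1600}$ on them. Hence
\begin{equation}\label{eq:N}
 N\le C(K)P\le2\pi C(K).
\end{equation}

Starting from $s=1$, let the common radius $s$ of the discs $D_s(p)$,
$p\in A$, increase continuously as long as their closures are disjoint.
Whenever two closures meet, delete one of the two centers from $A$ and replace
$s$ by $3s$. The deleted disc lies in the enlarged one, so the union of the
discs never decreases. Stop once $s\ge\delta r$.

Let $I\subset[1,\delta r)$ be the set of radii in this process at which the
closures are disjoint. There are at most $N$ triplings, so by \eqref{eq:N}, for
$C_0$ large,
\[
 \int_I\frac{2\pi\,ds}{s+3}\ge2\pi\Big(\ln\frac{\delta r}4-N\ln3\Big)
 >2\pi\ln r-C_0\ge T .
\]
As $s$ runs through $I$, the boundary circles sweep out disjoint annuli. Thus
$\int_I\sum_p\ET(g;\partial D_s(p))\,ds\le T$, where the sum is over the
centers present at radius $s$. Comparing the two integrals, we find
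$s\in[1,\delta r)$ and discs $D_1,\dots,D_k$ of radius $s$, with $0\le k\le N$,
which cover $Z$, have disjoint closures, and satisfy
\begin{equation}\label{eq:circles}
 \sum_{j=1}^k\ET(g;\partial D_j)<\frac{2\pi}{s+3}.
\end{equation}

\medskip\noindent\underline{Step 2:} Constructing a phase.

On $\Omega=S_r\setminus\bigcup_jD_j$ we have $|g|\ge\frac9{10}$, and so
$|g|^{-2}\le1+3\sqrt{W(g)}$. Each circle $\partial D_j$ has length at most
$2\pi s$. By Cauchy--Schwarz and \eqref{eq:circles},
\[
 \int_{\partial D_j}|g|^{-2}\le2\pi s+3(2\pi s)^{1/2}(2\pi/s)^{1/2}=2\pi(s+3).
\]
The degree $d_j$ of $g/|g|$ on $\partial D_j$ therefore satisfies
\[
 (2\pi d_j)^2\le\Big(\int_{\partial D_j}\frac{|\nabla_Tg|}{|g|}\Big)^2
 \le4\pi(s+3)\,\ET(g;\partial D_j).
\]
By \eqref{eq:circles}, $\sum_jd_j^2<2$. But $\sum_jd_j=0$, since $g$ does not
vanish on $\Omega$. Hence every $d_j$ is zero, and $g=|g|e^{i\varphi}$ on
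$\Omega$ for a smooth real function $\varphi$.

Extend $\varphi$ harmonically into each $D_j$. Conformal invariance and
Fourier series give the first inequality below, and \eqref{eq:circles} gives
the second:
\[
 \int_{D_j}|\nabla_T\varphi|^2
 \le s\int_{\partial D_j}|\partial_\tau\varphi|^2\le5\pi .
\]
Here $\partial_\tau$ is the derivative along the circle. Let $\rho$ be $|g|$
truncated to the interval $[\frac9{10},\frac{11}{10}]$, and put
$v=\rho e^{i\varphi}$ on $S_r$. Then $v=g$ on $\Omega$. Moreover
$|\nabla_T\rho|\le|\nabla_Tg|$, $W(\rho)\le W(g)$ and $\frac12\rho^2\le1$, so
\begin{equation}\label{eq:v}
 \ET(v;S_r)\le T+5\pi N .
\end{equation}

\medskip\noindent\underline{Step 3:} Extension to $B_r$.

We first join $g$ to $v$ across the shell $r-s\le|y|\le r$, which we identify
with $S_r\times[0,s]$ through $y=(1-z/r)x$. Put
\[
 U(x,0)=g(x),\quad U(x,s)=v(x)\quad(x\in S_r),\qquad
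 U(x,z)=g(x)\quad(x\in\Omega,\ 0\le z\le s).
\]
This prescribes Lipschitz data on the boundary of each cylinder
$D_j\times[0,s]$. Since $s\le r/2$, both the identification of the shell and a
suitable identification of each cylinder with the ball $\overline B_s$ are
bi-Lipschitz with absolute constants. For Lipschitz $f:S_s\to\C$, the extension
$y\mapsto f(sy/|y|)$ belongs to $H^1(B_s)$ and has energy at most
$s\ET(f;S_s)$. We fill every cylinder in this way. By \eqref{eq:circles} and
\eqref{eq:v},
\[
 E(U;B_r\setminus B_{r-s})
 \le Cs\Big(T+\ET(v;S_r)+s\sum_j\ET(g;\partial D_j)\Big)
 \le C_1s\,(T+5\pi N),
\]
with absolute constants $C$ and $C_1$. We now fix
$\delta=\min\{\frac12,\frac1{8C_1}\}$, so that $C_1s\le r/8$.

In $B_{r-s}$ put $U(y)=V(ry/(r-s))$, where $V$ is the extension of $v$ given
by Lemma~\ref{lem:phase}. Shrinking the ball does not increase the energy, so
\[
 E(U;B_r)\le\Big(\frac18+\frac34\Big)r\,(T+5\pi N).
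\]
By \eqref{eq:N}, this gives \eqref{eq:prop} for $C_0$ large.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $H,T,P$ be as in Lemma~\ref{lem:mono}. Take $K$ from
Lemma~\ref{lem:grad} and $C_0$ from Proposition~\ref{prop}, and set
$M=8(C_0+2)$. We claim that, for $0<r<R-1$,
\begin{equation}\label{eq:ode}
 H(r)\le2\pi\ln r-M\quad\Longrightarrow\quad
 rH'(r)\ge\min\Big\{2\pi,\frac{H(r)}M\Big\}.
\end{equation}
Indeed, suppose that $H\le2\pi\ln r-M$ and $rH'<2\pi$. By \eqref{eq:mono},
$P\le2\pi$ and $T\le H+2\pi\le2\pi\ln r-C_0$. So Proposition~\ref{prop}
applies to $g=u|_{S_r}$. Minimality and \eqref{eq:mono} then give
\[
 T\le\frac{E(u;B_r)}r+2rH'\le\frac78T+(C_0+2)\,rH' .
\]
Hence $H\le T\le MrH'$, which proves \eqref{eq:ode}.

By Lemma~\ref{lem:grad}, $W(u)\ge\lambda^2/16$ in $B_{\lambda/(2K)}$. Thus for
a small universal $c\in(0,1)$ the number $\eta=c\lambda^5$ satisfies
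$2\pi M\eta\le\min\{1,H(1)\}$. Define $r_0>1$ by $2\pi\ln r_0=M+1$, and
consider the barrier
\[
 \Gamma(r)=2\pi M\ln\Big(1+\eta\,(r/r_0)^{1/M}\Big).
\]
Since $\frac y{1+y}<\min\{1,\ln(1+y)\}$ and $\ln(1+y)<y$ for $y>0$, we have
\[
 r\Gamma'<\min\Big\{2\pi,\frac\Gamma M\Big\},\qquad
 \Gamma(r_0)<\min\{1,H(1)\}.
\]
In particular $\Gamma(r)\le1+2\pi\ln(r/r_0)=2\pi\ln r-M$ for $r\ge r_0$.

It follows that $H>\Gamma$ on $[r_0,R-1)$. This holds at $r_0$ because $H$ is
nondecreasing, and at a first point of equality we would have $H'\le\Gamma'$,
contradicting \eqref{eq:ode}. Consequently
\[
 H(r)\ge2\pi\ln(r/r_0)+2\pi M\ln\eta\ge2\pi\ln r-C\ln(2/\lambda)
 \qquad(0<r<R-1).
\]
For $r<r_0$ this is trivial, as the middle expression is negative. Finally
$T\ge H$, so
\[
 E(u;B_R)\ge\int_0^{R-1}H(r)\,dr\ge2\pi R\ln R-CR\ln(2/\lambda)
\]
with a larger universal constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eta}]
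We may assume $\lambda\le1$ and $\ve\le\frac12$. The map $u(x)=u_\ve(\ve x)$
minimizes $E$ in $B_R$ with $R=1/\ve$, and $E(u;B_R)=R\,E_\ve(u_\ve;B_1)$. If
$\big||u_\ve(0)|-1\big|>\lambda$, then Theorem~\ref{th:main} gives
$(2\pi-\gamma)|\ln\ve|\le C\ln(2/\lambda)$. This is impossible for
$\ve\le\ve_1:=\frac12(\lambda/2)^{C/(2\pi-\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lm}]
Suppose that $|u(a)|\ne1$ for some $a\in\R^3$. Theorem~\ref{th:main}, applied
in $B_{R-|a|}(a)\subset B_R$, gives $E(u;B_R)\ge2\pi R\ln R-O(R)$ as
$R\to\infty$, contrary to the hypothesis. Hence $|u|\equiv1$. Then
$\Delta u=0$ by \eqref{eq:GL}, and $|\nabla u|^2=\frac12\Delta|u|^2=0$.
\end{proof}

\end{document}
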